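\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}

\title{The second-order term in card guessing with partial feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformly shuffled deck has $n$ labels, each on $m$ cards. The Guesser names the cards one by one and learns only which guesses were right.

We prove that, for all $m$ and $n$, every strategy has expected payoff within $4\sqrt m$ of $m$. This confirms a conjecture of Nie. We then show that the maximal and minimal expected payoffs are $m\pm(c_n+o(1))\sqrt m$ as $m\to\infty$, uniformly in $n\ge2$, where $c_n$ is the value of an explicit control problem for Brownian motion. The constants satisfy $c_n<c_2=\sqrt\pi/2$ for $n\ge6$, and they converge to a limit between $0.585$ and $0.84$.
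\end{abstract}

\section{Introduction}

Let $m\ge1$ and $n\ge2$. In the card guessing game with partial feedback, a deck with $m$ cards of each label $1,\ldots,n$ is shuffled uniformly and dealt face down. The Guesser names a label for each card in turn and then hears whether it was right. We write $P(\G)$ for the number of correct guesses under a strategy $\G$, and we write $P^+_{m,n}$ and $P^-_{m,n}$ for the maximum and the minimum of $\E(P(\G))$. A constant guess scores exactly $m$, so the question is how far feedback can move the payoff from $m$.

Blackwell and Hodges \cite{BH} solved the case $n=2$ in their work on selection bias in clinical trials, and Diaconis and Graham \cite{DG} solved the case $m=1$. In general the optimal strategy is unknown. Diaconis, Graham, He and Spiro \cite{DGHS} proved that $P^+_{m,n}\le m+O(m^{3/4}\log^{1/4}m)$ when $n$ is large in terms of $m$. Nie reduced the error term to the order $\sqrt m$.

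\begin{theorem}\cite{Nie}\label{thm-nie}
If $n\ge1200\sqrt m$, then $P^+_{m,n}\le m+500\sqrt m$.
\end{theorem}

Nie conjectured that the hypothesis on $n$ is unnecessary. For smaller $n$ one can compare with the game in which every card is shown, but this loses a factor of order $\sqrt{\log n}$ \cite{DG,OS}. In the other direction, Diaconis, Graham and Spiro \cite{DGS} showed that $P^+_{m,n}-m$ and $m-P^-_{m,n}$ are at least $\sqrt m/40$ when $n\ge8m$. Two of their conjectures were recently proved by Luo.

\begin{theorem}\cite{Luo}\label{thm-luo}
We have $P^+_{m,n}<(e-1)m$ for all $m$ and $n$. If $n\ge m$, then $P^-_{m,n}\ge m-3m^{3/4}$.
\end{theorem}

Our first result gives the order of both deviations for every deck. It proves Nie's conjecture, and it replaces the exponent $3/4$ in Theorem \ref{thm-luo} by the optimal exponent $1/2$.

\begin{theorem}\label{thm-all}
For all $m\ge1$ and $n\ge2$, both $P^+_{m,n}-m$ and $m-P^-_{m,n}$ lie between $\frac1{11}\sqrt m$ and $4\sqrt m$.
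\end{theorem}

Our second result identifies the coefficient of $\sqrt m$. Let $W$ be a standard Brownian motion with its usual filtration. A \emph{control} is a progressively measurable process $v=(v_s)$ of unit vectors in $\ell^2$. For a control $v$ and $0\le s<1$, put
\begin{equation}\label{def-J}
C_s:=I-\int_0^s v_qv_q^{\mathsf T}\,dq,\qquad
\xi_s:=\int_0^sC_q^{-1}v_q\,dW_q,\qquad
J(v):=\E\int_0^1\langle v_s,\xi_s\rangle\,ds.
\end{equation}
Let $e_1,e_2,\ldots$ be the standard basis. For finite $n$ and $1\le k\le n$, put
$$\sigma:=\sqrt{1-\tfrac1n},\qquad u_k:=\frac1\sigma\Big(e_k-\frac{e_1+\cdots+e_n}{n}\Big).$$
These unit vectors are the vertices of a regular simplex. For $n=\infty$, put $\sigma:=1$ and $u_k:=e_k$ for all $k\ge1$. For $2\le n\le\infty$, define
$$c_n:=\sigma\cdot\sup\{J(v): v\text{ takes its values among the }u_k\}.$$

\begin{theorem}\label{thm-limit}
We have $c_n\to c_\infty$ as $n\to\infty$. As $m\to\infty$, uniformly in $n\ge2$, we have
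$$P^\pm_{m,n}=m\pm(c_n+o(1))\sqrt m.$$
\end{theorem}

To estimate $c_n$, we use the function from Shepp's solution \cite{Shepp} of the optimal stopping problem for a Brownian bridge,
$$F(z):=(1-\alpha^2)\int_0^\infty e^{\lambda z-\lambda^2/2}\,d\lambda=(1-\alpha^2)\sqrt{2\pi}\,e^{z^2/2}\Phi(z).$$
Here $\Phi$ is the standard normal distribution function, and $\alpha=0.83992\ldots$ is determined by $F(\alpha)=\alpha$.

\begin{theorem}\label{thm-constants}
We have $c_2=\sqrt\pi/2=0.8862\ldots$ and $0.585<c_\infty\le\alpha$. For $3\le n<\infty$ and every real $z$, we have
\begin{equation}\label{cn-bound}
c_n\le\sqrt{\frac{n-1}{n-2}}\,\Big(z+n\big(F(z)-z\big)\Big).
\end{equation}
In particular $c_3<1.025$, $c_4<0.94$, $c_5<0.9$ and $\sup_{n\ge6}c_n<0.886$.
\end{theorem}

Thus, in the range of Theorem \ref{thm-nie}, which includes the case $m=n$, the maximal expected payoff is $m+(c_\infty+o(1))\sqrt m$. For all large $m$, the bound $|\E(P(\G))-m|\le1.025\sqrt m$ holds for every $n$ and every strategy. Moreover, for all large $m$, two labels allow a larger deviation than any number $n\ge6$ of labels.

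We conjecture that $|\E(P(\G))-m|\le\frac{\sqrt\pi}2\sqrt m$ for all $m$ and $n$. The case $n=2$ shows that this constant could not be lowered. Our results fall short of this statement when $m$ is small and when $n\in\{3,4,5\}$. We also have no closed form for $c_n$ when $n\ge3$.

The arguments of \cite{DGHS,Nie,Luo} for large $m$ start from one-sided estimates for the probability that the next guess is correct. We instead follow the whole conditional law of an unseen card, which is a martingale, and we bound its increments with the Alexandrov--Fenchel inequality. Permanent inequalities of this kind were applied to this game by Diaconis, Graham and Holmes \cite{DGH} to prove a monotonicity property. The proof of \eqref{cn-bound} treats the labels one at a time with a Lagrange multiplier, as in Whittle's relaxation of bandit problems \cite{Whittle}. The martingales used there are related to Luo's normalized deviations \cite{Luo}.

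\section{Proof of Theorem \ref{thm-all}}

A randomized strategy is a mixture of deterministic ones, so we fix a deterministic strategy $\G$. Put $N:=mn$. Let $g_t$ be the guess in round $t$, and let $y_t$ be the indicator that it is correct. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\preceq$ for the order on symmetric matrices, and $\Delta f(t)$ for $f(t)-f(t-1)$.

\subsection{Correlation of two unseen cards}

Suppose that each position of the deck is given a set of allowed labels, and that the deck is uniform among the arrangements that respect these sets. Call a position \emph{free} if it allows every label. The labels at the free positions are exchangeable. The law of the deck given $y_1,\ldots,y_t$ has this form, with $N-t$ free positions.

We use the Alexandrov--Fenchel inequality for permanents \cite[Chapter 12]{vLW}. It states that, if $h_1,\ldots,h_{N-2},h\in\R^N$ have nonnegative entries and $f\in\R^N$ is arbitrary, then
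\begin{equation}\label{AF}
\per(h_1,\ldots,h_{N-2},f,h)^2\ge\per(h_1,\ldots,h_{N-2},f,f)\,\per(h_1,\ldots,h_{N-2},h,h).
\end{equation}

\begin{lemma}\label{lem-G}
Suppose that there are $r\ge2$ free positions. Let $X$ and $X'$ be the labels at two of them, and let $p\in\R^n$ be the law of $X$. Define symmetric matrices by
$$G_{jk}:=p_jp_k-\Prob(X=j,X'=k),\qquad S:=\diag(p)-pp^{\mathsf T}.$$
Then $G_{jj}\le p_j^2$ for each $j$, and
$$0\preceq G\preceq\frac{S}{r-1}\preceq\frac{\diag(p)}{r-1}.$$
\end{lemma}
\begin{proof}
The bound on $G_{jj}$ is immediate. Regard the $N$ cards as distinguishable, and regard a function $f$ on the labels as a vector indexed by the cards. For each position other than those of $X$ and $X'$, let $h_i$ be the indicator vector of the cards allowed there. Let $h$ be the all-ones vector. After division by the square of the number of allowed arrangements, \eqref{AF} reads $(\E f(X))^2\ge\E(f(X)f(X'))$. Hence $G\succeq0$.

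The sum of $f$ over the labels at the free positions has variance $r f^{\mathsf T}Sf-r(r-1)f^{\mathsf T}Gf$. This is nonnegative, so $G\preceq S/(r-1)$.
\end{proof}

\subsection{Deviation of $p(t)$ from the uniform law}

For $0\le t\le N-1$, let $p(t)\in\R^n$ be the conditional law of the last card given $y_1,\ldots,y_t$, and put $x(t):=p(t)-\frac1n\one$. Then $x(t)$ is a martingale with $x(0)=0$. By exchangeability, $p(t)$ is also the conditional law of card $t+1$. Therefore
\begin{equation}\label{payoff}
\E(P(\G))-m=\sum_{t=1}^N\E\big(x_{g_t}(t-1)\big).
\end{equation}

Let $1\le t\le N-1$, and condition on the first $t-1$ rounds. Put $k=g_t$ and $p=p(t-1)$, and apply Lemma \ref{lem-G} to cards $t$ and $N$. If $p_k\in\{0,1\}$, then $\Delta p(t)=0$. Otherwise $\Delta p(t)$ is an affine function of $y_t$ with mean zero, and its covariance with $y_t$ is $-Ge_k$. Hence
\begin{equation}\label{increment}
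\Delta p(t)=-\frac{y_t-p_k}{S_{kk}}\,Ge_k.
\end{equation}

\begin{lemma}\label{lem-V}
For $1\le r\le N$, put $V_r:=\E\|x(N-r)\|^2$ and $H_r:=\sum_{i=r}^{N-1}\frac1i$. Then
$$V_r\le\frac{2H_r}{nr}.$$
\end{lemma}
\begin{proof}
Consider the round $t=N-r+1$, where $r\ge2$, with the notation above. Let $d_j$ be the conditional variance of $\Delta p_j(t)$. We claim that
\begin{equation}\label{one-step}
\sum_jd_j\le\frac{2}{n(r-1)^2}+\frac{\|x(t-1)\|^2}{r-1}.
\end{equation}
We may assume $0<p_k<1$, so that $d_j=G_{jk}^2/S_{kk}$. We ignore the labels with $p_j=0$, whose rows in $G$ vanish. Since $G\succeq0$, Lemma \ref{lem-G} gives
\begin{equation}\label{d-one}
d_j\le\frac{G_{jj}G_{kk}}{S_{kk}}\le\frac{p_j^2}{r-1}.
\end{equation}
Next, put $f_j:=G_{jk}/p_j$ and $Q:=\sum_jG_{jk}^2/p_j$. Then $Q=f^{\mathsf T}Ge_k=f^{\mathsf T}\diag(p)f$. By the Cauchy--Schwarz inequality for $G$ and Lemma \ref{lem-G},
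$$Q^2\le(f^{\mathsf T}Gf)\,G_{kk}\le\frac{Q}{r-1}\cdot\frac{S_{kk}}{r-1}.$$
Hence
\begin{equation}\label{d-two}
\sum_j\frac{d_j}{p_j}=\frac Q{S_{kk}}\le\frac1{(r-1)^2}.
\end{equation}
By \eqref{d-one} and the inequality $p_j(p_j-\frac2n)\le(p_j-\frac1n)^2$, we have
$$d_j\le\frac2n\cdot\frac{d_j}{p_j}+\Big(1-\frac2{np_j}\Big)_+d_j\le\frac2n\cdot\frac{d_j}{p_j}+\frac{(p_j-\frac1n)^2}{r-1}.$$
Summing over $j$ and using \eqref{d-two} proves \eqref{one-step}.

Since $x$ is a martingale, $V_{r-1}-V_r=\E\sum_jd_j$. Thus
$$(r-1)V_{r-1}\le rV_r+\frac2{n(r-1)},$$
and the lemma follows from $V_N=0$.
\end{proof}

\begin{lemma}\label{lem-tail}
For every integer $1\le r_0\le N$, we have $\sum_{r=1}^{r_0}\sqrt{V_r}\le4\sqrt m\,(r_0/N)^{1/4}$.
\end{lemma}
\begin{proof}
We have $\sum_{r\le i}r^{-1/2}\le2\sqrt i$, so
$$\sum_{r=1}^N\frac{H_r}{\sqrt r}=\sum_{i=1}^{N-1}\frac1i\sum_{r\le i}\frac1{\sqrt r}\le4\sqrt N.$$
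By Lemma \ref{lem-V} and the Cauchy--Schwarz inequality,
$$\Big(\sum_{r\le r_0}\sqrt{V_r}\Big)^2\le\frac2n\sum_{r\le r_0}\frac1{\sqrt r}\sum_{r\le r_0}\frac{H_r}{\sqrt r}\le\frac{16\sqrt{r_0N}}n.\qedhere$$
\end{proof}

\subsection{Bounds on the payoff}

\begin{proof}[Proof of Theorem \ref{thm-all}]
By \eqref{payoff} and Lemma \ref{lem-tail}, we have $|\E(P(\G))-m|\le\sum_{r=1}^N\sqrt{V_r}\le4\sqrt m$.

For the lower bounds we use the halfway strategies of \cite{DGS}. Guess $1$ in the first $h:=\lfloor N/2\rfloor$ rounds, and let $Y$ be the number of correct guesses among them minus $h/n$. Then $(N-h)x_1(h)=-Y$ and $(N-h)x_2(h)=Y/(n-1)$. In all remaining rounds, guess the more likely of the labels $1$ and $2$. As $\E Y=0$, the expected payoff exceeds $m$ by
$$\E\max\Big\{-Y,\frac Y{n-1}\Big\}=\frac{\E|Y|}{2\sigma^2}.$$
Guessing the less likely label loses the same amount.

The variable $Y$ is a centered hypergeometric variable, with variance
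$$\nu=\frac{h(N-h)\sigma^2}{n(N-1)}\ge\frac{m\sigma^2}4.$$
A hypergeometric variable has the law of a sum of independent Bernoulli variables \cite{VM}, so $\E Y^4\le3\nu^2+\nu$. H\"older's inequality gives $\E|Y|\ge\nu/\sqrt{3\nu+1}$, which is increasing in $\nu$. Therefore
$$\frac{\E|Y|}{2\sigma^2}\ge\frac m{8\sqrt{3m/4+1}}\ge\frac{\sqrt m}{4\sqrt7}>\frac{\sqrt m}{11}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm-limit}}

\subsection{Continuity of $J$}

Every control satisfies $C_s\succeq(1-s)I$. By It\^o's isometry, $\E\|\xi_s\|^2\le s/(1-s)$. Let $J_T$ be defined like $J$, with the last integral in \eqref{def-J} stopped at $T<1$. Then
\begin{equation}\label{J-tail}
|J(v)|\le2,\qquad|J(v)-J_{1-\delta}(v)|\le2\sqrt\delta.
\end{equation}
Evaluating a control at $-W$ in place of $W$ changes the sign of $J$. Hence the infimum of $\sigma J$ over the controls in the definition of $c_n$ is $-c_n$.

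We measure the distance between controls by $\rho(v,v')^2:=\E\int_0^1\|v_s-v'_s\|^2\,ds$. Call a control \emph{simple} if there are times $0=s_0<\cdots<s_L=1$ such that
\begin{equation}\label{simple}
v_s=u_k\quad\text{with}\quad k=\phi_l(W_{s_1},\ldots,W_{s_l})\qquad(s_l<s\le s_{l+1}),
\end{equation}
where each $\phi_l$ takes finitely many values and its level sets are finite unions of boxes.

\begin{lemma}\label{lem-cont}
The functional $J$ is uniformly continuous for $\rho$. For $2\le n\le\infty$, simple controls suffice in the definition of $c_n$. Moreover $c_n\to c_\infty$.
\end{lemma}
\begin{proof}
Let $C'$ and $\xi'$ correspond to $v'$. We have $\|C_s-C'_s\|\le2\int_0^1\|v_q-v'_q\|\,dq$. For $s\le1-\delta$, it follows that
$$\|C_s^{-1}v_s-C_s'^{-1}v'_s\|\le\delta^{-1}\|v_s-v'_s\|+2\delta^{-2}\int_0^1\|v_q-v'_q\|\,dq.$$
So $\xi_s-\xi_s'$ has $L^2$ norm at most $3\delta^{-2}\rho(v,v')$. Together with \eqref{J-tail}, this gives
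$$|J(v)-J(v')|\le4\sqrt\delta+4\delta^{-2}\rho(v,v')\qquad(0<\delta<1).$$

Up to $ds\otimes\Prob$-null sets, the progressive $\sigma$-field is generated by the sets $(s,s']\times\{W_q\in K\}$, where $0<q\le s$ and $K$ is an interval. Every progressive set is therefore approximable in measure by the algebra that these sets generate. Applying this to finitely many of the sets $\{v=u_k\}$ shows that simple controls are dense.

Finally, $\|u_k-e_k\|^2=2-2\sigma$ tends to $0$ as $n\to\infty$, uniformly in $k\le n$. Replacing $u_k$ by $e_k$ gives $\limsup c_n\le c_\infty$. Replacing $e_k$ by $u_k$ in a simple control gives $\liminf c_n\ge c_\infty$.
\end{proof}

\subsection{An approximate linear equation for $x(t)$}

We return to the deterministic strategy $\G$. Let $a_k(t)$ be the number of guesses of $k$ in the first $t$ rounds, and let $b_k(t)$ be the number of those that are correct. Let $\Pi$ be the orthogonal projection of $\R^n$ onto $\one^\perp$, so that $\Pi e_k=\sigma u_k$. For $0\le t\le N-1$, define vectors $M(t)$ and $R(t)$ by
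$$M_k(t):=a_k(t)p_k(t)-b_k(t),\qquad R(t):=N\sigma^2x(t)-\Pi M(t).$$
With $\varepsilon_t:=y_t-p_{g_t}(t-1)$, we have
\begin{equation}\label{dM}
\Delta M(t)=\diag(a(t))\,\Delta x(t)-\varepsilon_te_{g_t}.
\end{equation}
The vector $a(t)$ is known before round $t$, so $M$ and $R$ are martingales starting at $0$. We show that $R$ is small as long as $p$ is close to uniform.

\begin{lemma}\label{lem-R}
If $r:=N-t\ge8$ and $\|x(t)\|\le\eta/n$ with $\eta\le1/2$, then
$$\|R(t)\|\le5\eta\|M(t)\|+240m/r.$$
\end{lemma}
\begin{proof}
We condition on the first $t$ rounds and omit $t$ from the notation. Every $p_j$ is at most $\frac3{2n}\le\frac34$. For a probability vector $f$, put $\psi_j(f):=(f-f_je_j)/(1-f_j)$. If $f_j,f'_j\le\frac34$, then $\|\psi_j(f)-\psi_j(f')\|\le20\|f-f'\|$.

Consider a position at which $j$ was guessed incorrectly. Make this position free, and let $p'$ and $G'$ be given by Lemma \ref{lem-G} for the resulting $r+1$ free positions. Conditioning on the label at this position not being $j$ restores the original law. Hence this label has law $\psi_j(p')$, and
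$$p=p'+\frac{G'e_j}{1-p'_j}.$$
As $G'_{jj}\ge0$, we get $p'_j\le p_j\le\frac34$. Lemma \ref{lem-G} then gives $\|p-p'\|\le\frac4r\max_kp'_k$. Since $r\ge8$, this implies $\max_kp'_k\le2\max_kp_k\le\frac3n$, and so $\|p-p'\|\le\frac{12}{nr}$. Thus the law of the label is within $\frac{240}{nr}$ of $\psi_j(p)$.

Each label occurs $m$ times in the deck. Summing the laws over all positions gives
$$m\one=b+rp+\sum_j(a_j-b_j)\psi_j(p)+\omega,\qquad\|\omega\|\le\frac{240m}r.$$
Put $\widehat M_j:=M_j/(1-p_j)$ and $\mu:=\sum_j\widehat M_j$. We have $(a_j-b_j)/(1-p_j)=a_j+\widehat M_j$ and $\sum_ja_j=N-r$. The last identity therefore becomes $Nx=\widehat M-\mu p-\omega$. Applying $\Pi$, we obtain
$$R=\Pi(\sigma^2\widehat M-M)-\sigma^2\mu x-\sigma^2\Pi\omega.$$
Now $\sigma^2\widehat M_j-M_j=x_j\widehat M_j$, while $\|\widehat M\|\le4\|M\|$ and $|\mu|\le4\sqrt n\|M\|$. Hence
$$\|R\|\le4(1+\sqrt n)\|x\|\,\|M\|+\|\omega\|,$$
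and the lemma follows from $4(1+\sqrt n)/n\le5$.
\end{proof}

Define
$$\zeta(t):=\frac N{\sqrt m}\,x(t),\qquad w_t:=-\frac{\varepsilon_t}{\sigma\sqrt m},\qquad D_t:=I-\frac1N\sum_{i\le t}u_{g_i}u_{g_i}^{\mathsf T}.$$
These are the discrete counterparts of $\xi$, $dW$ and $C$. By \eqref{payoff},
\begin{equation}\label{scaled}
\frac{\E(P(\G))-m}{\sqrt m}=\frac\sigma N\sum_{t=1}^N\E\langle u_{g_t},\zeta(t-1)\rangle.
\end{equation}

Fix $0<\delta<1/2$, and put $t_*:=\lfloor(1-\delta)N\rfloor$ and $\eta:=m^{-1/4}$. In the next two lemmas, all limits are taken as $m\to\infty$. The estimates may depend on $\delta$, but they are uniform in $n$ and $\G$. For $t\le t_*$, we have $D_t\succeq\delta I$, and Lemma \ref{lem-V} gives
\begin{equation}\label{zeta-bound}
\E\|\zeta(t)\|^2\le2\delta^{-2}.
\end{equation}
Let $\tau$ be the first $t$ with $t=t_*$ or $\|x(t)\|>\frac\eta{2n}$.

\begin{lemma}\label{lem-linear}
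We have $\Prob(\tau<t_*)\to0$ and
$$\max_{t\le\tau}\Big\|\zeta(t)-\sum_{i\le t}w_iD_i^{-1}u_{g_i}\Big\|\longrightarrow0\quad\text{in }L^2.$$
\end{lemma}
\begin{proof}
Doob's inequality and \eqref{zeta-bound} give $\Prob(\tau<t_*)\le8/(\delta^2\eta^2m)\to0$.

In a round $t\le\tau$, the matrices in \eqref{increment} satisfy $S_{kk}\ge\frac1{8n}$ and $\|G\|\le\frac3{2n\delta N}$. Hence $\|\Delta x(t)\|\le12/(\delta mn)$. For large $m$ it follows that $\|x(\tau)\|\le\eta/n$, so Lemma \ref{lem-R} applies at time $\tau$. By \eqref{dM}, \eqref{zeta-bound} and Theorem \ref{thm-all},
$$\E\|M(\tau)\|^2\le2N^2\,\E\|x(t_*)\|^2+2\sum_t\E(\varepsilon_t^2)\le4\delta^{-2}m+2\,\E(P(\G))=O(m).$$
Therefore $\E\|R(\tau)\|^2=O(\sqrt m)$.

Since $\Delta x(t)\in\one^\perp$, equation \eqref{dM} gives $\Delta R(t)=N\sigma^2D_t\Delta x(t)+\sigma\varepsilon_tu_{g_t}$. Equivalently,
$$\Delta\zeta(t)=w_tD_t^{-1}u_{g_t}+\frac{D_t^{-1}\Delta R(t)}{\sigma^2\sqrt m}.$$
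The matrices $D_t$ are predictable. So the last terms are martingale differences, and their sum up to $\tau$ has second moment at most $4\delta^{-2}m^{-1}\E\|R(\tau)\|^2\to0$. Doob's inequality completes the proof.
\end{proof}

\subsection{Embedding the game in Brownian motion}

We generate the feedback from $W$ by Skorokhod's method. Put $T_0:=0$. Given the first $t-1$ rounds, write $\pi_t:=p_{g_t}(t-1)$. Let $T_t$ be the first time $s\ge T_{t-1}$ at which $W_s-W_{T_{t-1}}$ equals
$$-\frac{1-\pi_t}{\sigma\sqrt m}\qquad\text{or}\qquad\frac{\pi_t}{\sigma\sqrt m}.$$
Put $y_t:=1$ in the first case and $y_t:=0$ in the second. The first case has conditional probability $\pi_t$, so the feedback has the correct law. Also $W_{T_t}-W_{T_{t-1}}=w_t$.

Define a control $v^\G$ by $v^\G_s:=u_{g_t}$ for $T_{t-1}\le s<T_t$, and $v_s^\G:=u_1$ for $s\ge T_N$.

\begin{lemma}\label{lem-embed}
For each $\delta$, we have $\max_{t\le t_*}|T_t-t/N|\to0$ in probability. Moreover, uniformly in $n$ and $\G$,
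$$\frac{\E(P(\G))-m}{\sqrt m}-\sigma J(v^\G)\longrightarrow0.$$
\end{lemma}
\begin{proof}
Write $v=v^\G$, and use the formula in \eqref{def-J} to define $C_s$ for all $s\ge0$. The exit time of Brownian motion from $(-\beta,\beta')$ has mean $\beta\beta'$ and second moment at most $\beta\beta'(\beta+\beta')^2$. On the event $t\le\tau$, we have $\pi_t=(1+O(\eta))/n$. On this event, conditionally on the past at $T_{t-1}$, the increment $T_t-T_{t-1}$ therefore has
\begin{equation}\label{dT}
\text{mean }\frac{1+O(\eta)}N\quad\text{and second moment }O\Big(\frac1{Nm}\Big).
\end{equation}
Let $f_i$ be predictable unit vectors in a Hilbert space. By \eqref{dT} and Doob's inequality,
$$\max_{t\le\tau}\Big\|\sum_{i\le t}\Big(T_i-T_{i-1}-\frac1N\Big)f_i\Big\|=O(\eta)\quad\text{in }L^2.$$
Take $f_i=1$, and then $f_i=u_{g_i}u_{g_i}^{\mathsf T}$ with the Hilbert--Schmidt norm. We obtain
\begin{equation}\label{clock}
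\max_{t\le\tau}|T_t-t/N|\to0\quad\text{and}\quad\max_{t\le\tau}\|C_{T_t}-D_t\|\to0\quad\text{in }L^2.
\end{equation}
Since $\Prob(\tau<t_*)\to0$, this proves the first assertion. It also shows that $T_\tau\to1-\delta$ in $L^2$.

Put $B_s:=C_s^{-1}v_s$ for $s\le1-\delta/2$, and $B_s:=0$ afterwards. Put $B'_s:=D_t^{-1}u_{g_t}$ for $T_{t-1}\le s<T_t$ with $t\le\tau$, and $B'_s:=0$ afterwards. Both processes are bounded by $2/\delta$. Let $\bar\xi:=\int B\,dW$ and $\xi':=\int B'\,dW$, so that $\bar\xi_s=\xi_s$ for $s\le1-\delta/2$.

If $T_\tau\le1-\delta/2$, then for $t\le\tau$ and $T_{t-1}\le s<T_t$ we have
$$\|B_s-B'_s\|\le2\delta^{-2}\big(\|C_{T_t}-D_t\|+T_t-T_{t-1}\big).$$
By \eqref{clock}, $\sup_{s<T_\tau}\|B_s-B'_s\|\to0$ in probability. This supremum is bounded and $T_\tau$ is bounded in $L^2$, so $\E\int_0^{T_\tau}\|B_s-B_s'\|^2\,ds\to0$. Hence
\begin{equation}\label{xi-close}
\sup_{s\le T_\tau}\|\bar\xi_s-\xi'_s\|\to0\quad\text{in }L^2.
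\end{equation}
For $t\le\tau$, we have $\xi'_{T_t}=\sum_{i\le t}w_iD_i^{-1}u_{g_i}$, and $\xi'$ moves by $O(m^{-1/2})$ on $[T_{t-1},T_t]$. Therefore
\begin{align*}
\frac1N\,\E\sum_{t\le t_*}\langle u_{g_t},\zeta(t-1)\rangle
&=\frac1N\,\E\sum_{t\le\tau}\langle u_{g_t},\xi'_{T_{t-1}}\rangle+o(1)\\
&=\E\sum_{t\le\tau}(T_t-T_{t-1})\langle u_{g_t},\xi'_{T_{t-1}}\rangle+o(1)\\
&=\E\int_0^{T_\tau}\langle v_s,\bar\xi_s\rangle\,ds+o(1)\\
&=J_{1-\delta}(v)+o(1).
\end{align*}
The first line uses \eqref{zeta-bound} and Lemma \ref{lem-linear}. The second uses \eqref{dT}, and the third uses \eqref{xi-close}. The last holds because $T_\tau\to1-\delta$ in $L^2$ and $\sup_s\|\bar\xi_s\|$ is bounded in $L^2$.

By Lemma \ref{lem-tail}, the rounds after $t_*$ contribute at most $4\delta^{1/4}+o(1)$ to \eqref{scaled} in absolute value. By \eqref{J-tail}, the difference in the second assertion is thus at most $4\delta^{1/4}+2\delta^{1/2}+o(1)$ in absolute value. Finally let $\delta\to0$.
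\end{proof}

It remains to turn nearly optimal controls into strategies.

\begin{proof}[Proof of Theorem \ref{thm-limit}]
The convergence of $c_n$ is part of Lemma \ref{lem-cont}. Since $|\sigma J(v^\G)|\le c_n$, Lemma \ref{lem-embed} gives $|P^\pm_{m,n}-m|\le(c_n+o(1))\sqrt m$ uniformly in $n$.

For the reverse inequalities, it suffices by compactness to consider a sequence of decks with $m\to\infty$ and $n\to n_0$, where $2\le n_0\le\infty$. Along this sequence $c_n\to c_{n_0}$. Fix a simple control $v$ for $n_0$, as in \eqref{simple}. It uses finitely many labels, and eventually all of them are at most $n$.

The sum $Z_t:=w_1+\cdots+w_t$ is a function of $y_1,\ldots,y_t$. So there is a strategy $\G$ that guesses
$$\phi_l\big(Z_{\lfloor s_1N\rfloor},\ldots,Z_{\lfloor s_lN\rfloor}\big)\qquad\text{in the rounds }\lfloor s_lN\rfloor<t\le\lfloor s_{l+1}N\rfloor.$$
In the embedding we have $Z_t=W_{T_t}$. By Lemma \ref{lem-embed}, $T_{\lfloor sN\rfloor}\to s$ in probability for each $s<1$. Almost surely, $\phi_l$ is constant near $(W_{s_1},\ldots,W_{s_l})$. Hence $v^\G$ and $v$ use the same label outside a set whose $ds\otimes\Prob$-measure tends to $0$. Each vector $u_k$ for $n$ converges to the corresponding vector for $n_0$, so $\rho(v^\G,v)\to0$.

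By Lemmas \ref{lem-cont} and \ref{lem-embed}, $(\E(P(\G))-m)/\sqrt m\to\sqrt{1-1/n_0}\,J(v)$. A suitable simple control makes this limit as close as we wish to $c_{n_0}$, or to $-c_{n_0}$.
\end{proof}

\section{Proof of Theorem \ref{thm-constants}}

\subsection{One martingale for each label}

Let $3\le n<\infty$, and fix a control $v_s=u_{\gamma_s}$. For $s<1$, put
$$A_k(s):=\int_0^s\one_{\{\gamma_q=k\}}\,dq,\qquad\kappa_{jk}(s):=\langle u_j,C_s^{-1}u_k\rangle,$$
and define
$$\theta_k(s):=\frac1\sigma\int_0^s\big(\one_{\{\gamma=k\}}+A_k\kappa_{k\gamma}\big)\,dW.$$
The integrands are bounded on $[0,T]$ for every $T<1$. The next lemma expresses the payoff through the martingales $\theta_k$. It also bounds the quadratic variation $[\theta_k]$ in terms of the time spent on label $k$ alone.

\begin{lemma}\label{lem-theta}
For $T<1$, we have
$$\sigma J_T(v)=-\E\sum_{k=1}^n\big(1-A_k(T)\big)\theta_k(T),\qquad[\theta_k](T)\le\frac{n-1}{n-2}\cdot\frac{A_k(T)}{1-A_k(T)}.$$
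\end{lemma}
\begin{proof}
We have $C=I-\sum_jA_ju_ju_j^{\mathsf T}$ and $\sigma^2\langle u_k,u_j\rangle=\one_{\{j=k\}}-\frac1n$. Pairing the identity $CC^{-1}u_\gamma=u_\gamma$ with $\sigma^2u_k$ gives
$$\sigma^2\kappa_{k\gamma}-A_k\kappa_{k\gamma}-\one_{\{\gamma=k\}}=-\frac1n\Big(1+\sum_jA_j\kappa_{j\gamma}\Big).$$
The right side does not depend on $k$. Since $d\langle u_k,\xi\rangle=\kappa_{k\gamma}\,dW$, the process $\sigma\langle u_k,\xi\rangle-\theta_k$ is the same mean-zero martingale for every $k$. Integration by parts now gives
$$\sigma J_T(v)=\E\sum_k\int_0^T\theta_k\,dA_k=\E\sum_kA_k(T)\theta_k(T).$$
As $\E\,\theta_k(T)=0$, the first claim follows.

Differentiating $C^{-1}$ gives $\kappa_{kk}'=\kappa_{k\gamma}^2$. Hence $A_k+A_k^2\kappa_{kk}$ has derivative $(\one_{\{\gamma=k\}}+A_k\kappa_{k\gamma})^2$, and so
$$\sigma^2[\theta_k]=A_k(1+A_k\kappa_{kk}).$$
We may assume $A_k>0$. The Sherman--Morrison formula gives
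$$1+A_k\kappa_{kk}=\frac1{1-A_k\beta},\qquad\beta:=\Big\langle u_k,\Big(I-\sum_{j\ne k}A_ju_ju_j^{\mathsf T}\Big)^{-1}u_k\Big\rangle.$$
The quantity $\beta$ is a convex function of $(A_j)_{j\ne k}$ on the simplex $A_j\ge0$, $\sum_{j\ne k}A_j\le1-A_k$. It is therefore largest at a vertex. Since $\langle u_j,u_k\rangle=-1/(n-1)$ for $j\ne k$, this gives
$$\beta\le1+\frac{1-A_k}{(n-1)^2A_k},\qquad\text{so}\qquad1-A_k\beta\ge(1-A_k)\frac{n(n-2)}{(n-1)^2}.$$
The second claim follows from $\sigma^2=(n-1)/n$.
\end{proof}

\begin{lemma}\label{lem-shepp}
Inequality \eqref{cn-bound} holds for $3\le n<\infty$ and every real $z$.
\end{lemma}
\begin{proof}
The function $F$ is positive and convex, and it satisfies $F'(z)=zF(z)+1-\alpha^2$. Thus $F'(\alpha)=1$, and $F$ lies above its tangent at $\alpha$. This shows that $F(y)\ge\max\{y,0\}$ for all real $y$.

Put $K:=\sqrt{(n-1)/(n-2)}$, $Y_k:=z-\theta_k/K$ and $Q_k:=1+[Y_k]$. Lemma \ref{lem-theta} gives $1-A_k\le1/Q_k$. The process
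$$(1-\alpha^2)\int_0^\infty e^{\lambda Y_k-\lambda^2Q_k/2}\,d\lambda=\frac1{\sqrt{Q_k}}\,F\Big(\frac{Y_k}{\sqrt{Q_k}}\Big)$$
is a mixture of exponential martingales, and it starts at $F(z)$. It is at least $\max\{Y_k,0\}/Q_k$, and hence at least $(1-A_k)Y_k$. So $\E\big((1-A_k(T))Y_k(T)\big)\le F(z)$. Summing over $k$ and using Lemma \ref{lem-theta}, we obtain
$$(n-T)z+\frac\sigma KJ_T(v)\le nF(z).$$
Now let $T\to1$ and take the supremum over $v$.
\end{proof}

\subsection{Lower bound on $c_\infty$}

\begin{lemma}\label{lem-greedy}
We have $c_\infty\ge\frac{11}{15}\sqrt{2/\pi}>0.585$.
\end{lemma}
\begin{proof}
For $n=\infty$ the matrix $C$ is diagonal. The $k$-th coordinate of $\xi$ moves only while $v=e_k$, and after time $a$ spent on $e_k$ it is a Brownian motion evaluated at $a/(1-a)$. Fix $\epsilon>0$. Use $e_1$ until the first coordinate reaches $-\epsilon$, then use $e_2$ until the second does, and so on. The durations are independent copies of a variable $\Lambda$. By the reflection principle, for $0<a<1$,
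$$\Prob(\Lambda>a)\le\epsilon\sqrt{\frac{2(1-a)}{\pi a}}\le\epsilon h(a),\qquad h(a):=\sqrt{\frac2{\pi a}}\Big(1-\frac a2\Big).$$

Let $U$ be the renewal measure of $\Lambda$, including its atom at $0$. The sum of the coordinates of $\xi_s$ has mean zero, and each abandoned coordinate equals $-\epsilon$. Hence $\E\langle v_s,\xi_s\rangle=\epsilon\,(U([0,s])-1)$, and
$$J(v)+\epsilon=\epsilon\int_{[0,1]}(1-q)\,U(dq).$$
Decomposing according to the last renewal before $s$ gives
$$1=\int_{[0,s]}\Prob(\Lambda>s-q)\,U(dq)\le\epsilon\int_{[0,s]}h(s-q)\,U(dq).$$
Put $f(a):=\sqrt{2/\pi}\,(a^{1/2}+a^{3/2}/6)$. Evaluating beta integrals shows that $(f*h)(a)=a-a^3/96\le a$. Multiply the last display by $f(1-s)$ and integrate over $0<s<1$. This yields
$$J(v)+\epsilon\ge\int_0^1f(a)\,da=\frac{11}{15}\sqrt{\frac2\pi},$$
and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-constants}]
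For $n=2$ we have $u_2=-u_1$ and $C_s^{-1}u_1=u_1/(1-s)$. For every control, the martingale $\langle u_1,\xi_s\rangle$ thus has quadratic variation $s/(1-s)$, so it is centered Gaussian with this variance. Therefore
$$\sigma J(v)\le\sigma\int_0^1\E|\langle u_1,\xi_s\rangle|\,ds=\frac1{\sqrt\pi}\int_0^1\sqrt{\frac s{1-s}}\,ds=\frac{\sqrt\pi}2.$$
The formula $P^+_{m,2}=m+\frac12\sqrt{\pi m}+O(1)$ of \cite{BH} and Theorem \ref{thm-limit} show that $c_2$ attains this bound.

Inequality \eqref{cn-bound} is Lemma \ref{lem-shepp}. The choice $z=\alpha$ gives $c_n\le\alpha\sqrt{(n-1)/(n-2)}$. This is less than $0.8854$ for $n\ge11$, and it implies $c_\infty\le\alpha$. For the remaining values of $n$ we use
$$F(0.6)<0.6415,\qquad F(0.7)<0.7151,\qquad F(0.75)<0.7565.$$
The choice $z=0.6$ gives $c_3<1.025$. The choice $z=0.7$ gives $c_4<0.94$ and $c_5<0.9$. The choice $z=0.75$ gives $c_n<0.883$ for $6\le n\le10$. The lower bound on $c_\infty$ is Lemma \ref{lem-greedy}.
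\end{proof}

\end{document}
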